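\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}

\begin{document}
\title[Harmonic Volumes of Hyperelliptic Curves]
{A Direct Computation of the Harmonic Volumes of Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tadokoro's formula for the harmonic volume of an
arbitrary hyperelliptic curve. On a loop reversed by the hyperelliptic
involution, the defining integral is half a sum of products of intersection
numbers, and such loops provide a homology basis.
\end{abstract}

\maketitle

\section{Introduction}
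Let $C$ be a hyperelliptic curve of genus $g\geq 3$ with hyperelliptic
involution $\iota$, and put $H=H_1(C;\Z)$. The harmonic volume of B.~Harris
\cite{H} is a homomorphism $I$ from a subgroup $(H^{\otimes 3})'$ of
$H^{\otimes 3}$ to $\R/\Z$; we recall its definition in Section~2.
Since $\iota$ preserves $I$ and acts on $H^{\otimes 3}$ by $-1$, every value of
$I$ is $0$ or $1/2$. Tadokoro determined which of the two occurs.
The purpose of this note is to derive his result directly from the definition
of $I$.

\begin{thm}[Tadokoro {\cite[Theorem 4.1]{T1}}]\label{main}
Let $\{x_i,y_i\}_{i=1,\ldots,g}$ be the symplectic basis of $H$ shown in
Figure~\ref{figure} and specified in Section~\ref{basis}, and let $z_i$ stand
for $x_i$ or $y_i$. If $i,j,k\in\{1,\ldots,g\}$ are pairwise distinct, then
\begin{equation}\label{type1}
I(z_i\otimes z_j\otimes z_k)=0
\end{equation}
and
\begin{equation}\label{type2}
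I\bigl((x_i\otimes y_i-x_j\otimes y_j)\otimes z_k\bigr)=
\begin{cases}
1/2 & \text{if $z_k=y_k$ and $k$ is between $i$ and $j$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
\end{thm}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.85]
\draw[thick] (-4,1.6) -- (4,1.6) arc (90:-90:1.6) -- (-4,-1.6) arc (270:90:1.6);
\foreach \px/\lab in {3.4/1,0/i,-3.4/g}{
  \draw[thick] (\px,0) ellipse (0.55 and 0.22);
  \draw (\px,0) ellipse (1.05 and 0.7);
  \draw (\px,-0.22) arc (90:270:0.25 and 0.69);
  \draw[dashed] (\px,-0.22) arc (90:-90:0.25 and 0.69);
  \fill (\px-0.55,0) circle (2pt);
  \fill (\px+0.55,0) circle (2pt);
  \node at (\px,1.02) {$x_{\lab}$};
  \node at (\px+0.65,-1.2) {$y_{\lab}$};
}
\node at (1.7,0) {$\cdots$};
\node at (-1.7,0) {$\cdots$};
\fill (5.6,0) circle (2pt);
\fill (-5.6,0) circle (2pt);
\draw (5.6,0) -- (6.8,0);
\draw (-5.6,0) -- (-6.8,0);
\node at (6.05,0.35) {$P_0$};
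\node at (-6.35,0.35) {$P_{2g+1}$};
\end{tikzpicture}
\caption{The involution $\iota$ is the half turn about the horizontal axis.}
\label{figure}
\end{figure}

In \cite{T1}, formula \eqref{type2} is stated for $j=k+1$, with subscripts
taken modulo $g$. In that case the value is $1/2$ exactly when $z_k=y_k$,
$i<k$ and $2\leq k\leq g-1$.

Two proofs are given in \cite{T1}; see also the survey \cite{T3}. Both rest on
the continuity of $I$ in families and the connectedness of the moduli space of
hyperelliptic curves. The first reduces the problem to the curve
$\mu^2=\lambda^{2g+2}-1$, computes its periods, inverts the matrices of
periods, and evaluates the resulting sums of roots of unity. The second
characterizes $I$ as the only nonzero invariant of the hyperelliptic mapping
class group, by way of the cohomology of symmetric groups. The sequel \cite{T2}
treats pointed harmonic volumes at Weierstrass points, again through the moduli
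space.

The proof below takes place on the given curve. We choose a basis of $H$
represented by loops which start at one Weierstrass point and are reversed by
$\iota$. Along such a loop, the integral defining $I$ is half a sum of products
of ordinary periods. For harmonic forms with integral periods these are
intersection numbers, so the theorem reduces to counting the points common to
three intervals of integers. No deformation, period matrix, mapping class group
or group cohomology is needed.

The reversal of paths by $\iota$ is not a new device. Tadokoro uses it on his
special curve, for iterated integrals of holomorphic forms
\cite[Section 3.2]{T1} and for Harris's explicit correction term
\cite[Lemma 4.2]{T1}, and again in \cite{T4}. Iterated integrals of holomorphic
forms on hyperelliptic curves had been computed earlier by Gunning \cite{G}.
The reductions modulo $2$ of our basis vectors $f_n$ appear in
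\cite[Section 5]{T1}. What we add is the observation that the reversal argument
applies at once to the whole corrected integral of real harmonic forms, on any
hyperelliptic curve, and that it then suffices for the theorem.

Theorem~\ref{main} is proved in Sections 3 and 4. Section~5, which is not
needed for the proof, collects all values of $I$ in one formula.

\tableofcontents

\section{Preliminaries}
In this section we recall the definition of the harmonic volume of a compact
Riemann surface $X$ of genus $g\geq 3$. Forms are real and paths are piecewise
smooth. The product $\gamma\cdot\gamma'$ runs through $\gamma$ first.

Let $(\ ,\ )$ be the intersection pairing on $H=H_1(X;\Z)$. By Poincar\'e
duality and the Hodge theorem, we regard $a\in H$ as the harmonic $1$-form
whose period along every loop $\gamma$ is
\begin{equation}\label{period}
\int_\gamma a=(a,[\gamma]).
\end{equation}
For a path $\gamma\colon[0,1]\to X$ with $\gamma^*a=\varphi(t)\,dt$ and
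$\gamma^*b=\psi(t)\,dt$, Chen's iterated integral \cite{C} is
\[
\int_\gamma ab=\int_{0\leq s\leq t\leq 1}\varphi(s)\psi(t)\,ds\,dt .
\]
It does not depend on the parametrization of the oriented path $\gamma$.

Let $K$ be the kernel of the intersection pairing $H\otimes H\to\Z$. For
$\kappa=\sum_r a_r\otimes b_r\in K$, Hodge theory provides a $1$-form
$\eta_\kappa$ such that
\begin{equation}\label{eta}
d\eta_\kappa=\sum_r a_r\wedge b_r,\qquad
\int_X\eta_\kappa\wedge *\alpha=0\quad\text{for all closed $1$-forms }\alpha .
\end{equation}
This form is unique: the difference of two solutions is closed, hence
orthogonal to itself, hence zero. We set
\[
F_\kappa(\gamma)=\sum_r\int_\gamma a_rb_r-\int_\gamma\eta_\kappa .
\]
Finally, let $(H^{\otimes 3})'\subset K\otimes H$ be the kernel of the map
\[
H^{\otimes 3}\to H^{\oplus 3},\qquad
a\otimes b\otimes c\mapsto\bigl((a,b)c,\,(b,c)a,\,(c,a)b\bigr).
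\]

\begin{defn}[Harris \cite{H}, Pulte \cite{P}]\label{definition}
The \emph{pointed harmonic volume} at $P\in X$ is the homomorphism
$I_P\colon K\otimes H\to\R/\Z$ such that
\[
I_P(\kappa\otimes[\gamma])=F_\kappa(\gamma)\mod\Z
\]
for all $\kappa\in K$ and all loops $\gamma$ based at $P$. Its restriction to
$(H^{\otimes 3})'$ is independent of $P$ and is called the \emph{harmonic
volume} $I$.
\end{defn}

We use nothing about harmonic volumes beyond this definition.

\section{The periods and iterated integrals along reversed loops}
In this section we construct a basis of $H$ from loops reversed by $\iota$, and
evaluate $F_\kappa$ on it.

\subsection{A homology basis of reversed loops}\label{basis}
Write $C$ as $\mu^2=\prod_{n=0}^{2g+1}(\lambda-p_n)$, so that
$\iota(\lambda,\mu)=(\lambda,-\mu)$ fixes the points $P_n=(p_n,0)$. In the
$\lambda$-sphere, join a point $q$ other than the $p_n$ to
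$p_0,\ldots,p_{2g+1}$ by simple arcs which meet only at $q$ and are numbered
cyclically around it. Lift them to paths $d_n$ from a fixed point $Q\in C$ over
$q$ to $P_n$. The path
\[
e_n=d_n\cdot\iota(d_n)^{-1}
\]
runs from $Q$ to $\iota(Q)$ and satisfies $\iota(e_n)=e_n^{-1}$. The classical
symplectic basis of Figure~\ref{figure} is given, as in
\cite[Section 3.1]{T1}, by
\begin{equation}\label{xy}
x_i=[e_{2i-1}\cdot e_{2i}^{-1}],\qquad
y_i=[e_{2i-1}\cdot e_{2i-2}^{-1}\cdots e_1\cdot e_0^{-1}].
\end{equation}
Here $(x_i,x_j)=(y_i,y_j)=0$, and the direction of the cyclic numbering is the
one for which $(x_i,y_j)=\delta_{ij}$.

We move the base point to $P_0$ by setting
\[
\gamma_n=d_0^{-1}\cdot e_n\cdot\iota(d_0),\qquad f_n=[\gamma_n]\in H
\qquad(1\leq n\leq 2g).
\]
Each $\gamma_n$ is a loop at $P_0$ with $\iota(\gamma_n)=\gamma_n^{-1}$.
To compare the $f_n$ with the symplectic basis, we introduce the intervals of
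integers
\begin{gather*}
A(x_i)=B(x_i)=\{2i-1,2i\},\\
A(y_i)=\{2i,\ldots,2g\},\qquad B(y_i)=\{1,\ldots,2i-1\}.
\end{gather*}

\begin{lem}\label{homology}
For $1\leq i\leq g$ and $1\leq n\leq 2g$, we have
\[
z_i=\sum_{m\in B(z_i)}(-1)^{m-1}f_m,\qquad
(z_i,f_n)=
\begin{cases}
1&\text{if }n\in A(z_i),\\
0&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
The class $f_n$ is represented by the cycle $e_n-e_0$, so the first formula
restates \eqref{xy}. Solving it for the $f_n$ gives
\begin{equation}\label{f}
f_{2l-1}=y_l-(x_1+\cdots+x_{l-1}),\qquad f_{2l}=y_l-(x_1+\cdots+x_l).
\end{equation}
Pairing $x_i$ and $y_i$ with these classes gives the second formula.
\end{proof}

\subsection{The iterated integrals}
The next lemma is the only analytic step of the proof.

\begin{lem}\label{key}
For $\kappa=\sum_r a_r\otimes b_r\in K$ and $1\leq n\leq 2g$, we have
\[
I_{P_0}(\kappa\otimes f_n)=\frac12\sum_r(a_r,f_n)(b_r,f_n)\mod\Z .
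\]
\end{lem}

\begin{proof}
The holomorphic $1$-forms on $C$ are spanned by $\lambda^m d\lambda/\mu$,
$0\leq m<g$, so $\iota^*a=-a$ for every harmonic $1$-form $a$. Thus $\iota^*$
fixes $\sum_r a_r\wedge b_r$. As $\iota$ is biholomorphic, it also preserves the
orientation, the operator $*$ and the space of closed forms. Hence
$\iota^*\eta_\kappa$ satisfies \eqref{eta}, and uniqueness gives
$\iota^*\eta_\kappa=\eta_\kappa$. For every path $\gamma$, it follows that
\[
F_\kappa(\iota(\gamma))
=\sum_r\int_\gamma(-a_r)(-b_r)-\int_\gamma\eta_\kappa=F_\kappa(\gamma).
\]
On the other hand, reversing $\gamma$ changes the sign of
$\int_\gamma\eta_\kappa$, and replaces the triangle $s\leq t$ in the iterated
integral by the triangle $s\geq t$. The two triangles make up the unit square,
so
\[
F_\kappa(\gamma)+F_\kappa(\gamma^{-1})=\sum_r\int_\gamma a_r\int_\gamma b_r .
\]
For $\gamma=\gamma_n$ we have $\gamma^{-1}=\iota(\gamma)$, so the left side is
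the real number $2F_\kappa(\gamma_n)$. Divide by $2$ and apply \eqref{period}.
\end{proof}

\section{The harmonic volumes of hyperelliptic curves}
It remains to expand the third factor of each tensor in the basis $\{f_n\}$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $i,j,k$ are distinct, the tensors in \eqref{type1} and \eqref{type2} lie
in $(H^{\otimes 3})'$, where $I=I_{P_0}$. As $-1/2=1/2$ in $\R/\Z$,
Lemmas~\ref{homology} and~\ref{key} give
\[
I(z_i\otimes z_j\otimes z_k)
=\tfrac12\,\#\bigl(A(z_i)\cap A(z_j)\cap B(z_k)\bigr).
\]
For $l\neq m$, each of $A(z_l)$ and $B(z_l)$ contains both or neither of $2m-1$
and $2m$. So if one of the three factors is $x_m$, the intersection is
$\{2m-1,2m\}$ or empty. If the factors are $y_i,y_j,y_k$, it consists of the
integers $n$ with $2\max(i,j)\leq n<2k$. In both cases its cardinality is even,
which proves \eqref{type1}.

Since $A(x_l)\cap A(y_l)=\{2l\}$, the same two lemmas give
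\[
I\bigl((x_i\otimes y_i-x_j\otimes y_j)\otimes z_k\bigr)
=\tfrac12\,\#\bigl(\{2i,2j\}\cap B(z_k)\bigr).
\]
The set $B(x_k)=\{2k-1,2k\}$ contains neither $2i$ nor $2j$. The set
$B(y_k)=\{1,\ldots,2k-1\}$ contains exactly one of them if and only if $k$ is
between $i$ and $j$. This proves \eqref{type2}.
\end{proof}

\section{The harmonic volumes from a combinatorial viewpoint}
Lemma~\ref{key} determines $I_{P_0}$ on all of $K\otimes H$. In this section we
write the answer in a form symmetric in the three factors.

The subsets of $N=\{1,\ldots,2g+1\}$ form an abelian group under symmetric
difference. Let $S$ be the homomorphism from $H$ to this group given by
\[
S(x_i)=\{2i-1,2i\},\qquad S(y_i)=\{2i,\ldots,2g+1\}.
\]
This is the classical description of $H/2H$ by even sets of branch points; see
\cite[Chapter IIIa]{M}.

\begin{cor}\label{closed}
For every $\sum_r a_r\otimes b_r\otimes c_r\in K\otimes H$, we have
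\[
I_{P_0}\Bigl(\sum_r a_r\otimes b_r\otimes c_r\Bigr)
=\frac12\sum_r\#\bigl(S(a_r)\cap S(b_r)\cap S(c_r)\bigr)\mod\Z .
\]
In particular, this formula gives $I$ on the whole of $(H^{\otimes 3})'$.
\end{cor}

\begin{proof}
The parity of $\#(S(a)\cap S(b)\cap S(c))$ is trilinear in $a,b,c$. It is
therefore enough to treat $\kappa\otimes f_n$ with $\kappa\in K$ and
$1\leq n\leq 2g$. Checking on the symplectic basis, we find that
$\#(S(a)\cap S(b))\equiv(a,b)\pmod 2$, and that $n\in S(a)$ if and only if
$(a,f_n)$ is odd. By \eqref{f}, $S(f_n)=N\setminus\{n\}$. Hence
\[
\#\bigl(S(a)\cap S(b)\cap S(f_n)\bigr)\equiv(a,b)+(a,f_n)(b,f_n)\pmod 2 .
\]
Sum over the terms $a\otimes b$ of $\kappa$. The numbers $(a,b)$ add up to
zero, and Lemma~\ref{key} completes the proof.
\end{proof}

\begin{rem}
The set $S(f_l)\cap S(f_m)\cap S(f_n)=N\setminus\{l,m,n\}$ has odd cardinality
exactly when $\#\{l,m,n\}=2$. So the trilinear form in Corollary~\ref{closed}
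is the invariant found in \cite[Lemma 5.5]{T1}. The values of $I_{P_0}$ on
$K\otimes H$ were also obtained, with a combinatorial formula, in \cite{T2}.
\end{rem}

\end{document}
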